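\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf On the eigenvalue equation of\\ strongly walk regular graphs for $s=5$ and $s=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The three non-principal eigenvalues of a strongly $s$-walk regular graph with four eigenvalues form a zero of the sum of all monomials of degree $s-2$. Kiermaier, Kurz, Sol\'e, Stoll and Wassermann proved that for $s=5$ and $s=7$ this polynomial has only the obvious rational zeros. Their proof relies on tables of elliptic curves and on computer implementations of $2$-descent, Chabauty's method and the Mordell--Weil sieve.

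We give a proof that can be carried out by hand. The case $s=5$ is an infinite descent in the Eisenstein integers. For $s=7$, a single unit of a quintic field bounds the rank, and the leading term of a $3$-adic logarithm finishes the argument without a sieve.

\section{Introduction}

In a strongly regular graph, the square of the adjacency matrix $A$ is a linear combination of $A$, the identity matrix and the all-one matrix. Van Dam and Omidi \cite{vDO} studied the graphs in which $A^s$ has this property, the strongly $s$-walk regular graphs ($s$-SWRGs). Among connected regular graphs, all new examples have four eigenvalues and odd $s$, and they can be recognized from the spectrum.

\begin{lemma}[van Dam, Omidi {\cite[Section 4]{vDO}}]\label{lem:vdo}
For $s\ge3$, a connected regular graph with distinct eigenvalues $k>\theta_1>\theta_2>\theta_3$ is an $s$-SWRG if and only if
\begin{equation}\label{eq:vdo}
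(\theta_2-\theta_3)\theta_1^s+(\theta_3-\theta_1)\theta_2^s+(\theta_1-\theta_2)\theta_3^s=0.
\end{equation}
\end{lemma}

Let $h_d(x,y,z)$ be the sum of all monomials of degree $d$, and let $C_d$ be the projective curve $h_d=0$. By the bialternant formula, the left side of \eqref{eq:vdo} equals $h_{s-2}(\theta_1,\theta_2,\theta_3)\prod_{i<j}(\theta_i-\theta_j)$. Motivated by the integral SWRGs that arise from three-weight codes \cite{ShiSole}, Kiermaier, Kurz, Sol\'e, Stoll and Wassermann \cite[Section 4]{KKSSW} proved that
\begin{equation}\label{eq:main}
C_3(\Q)=C_5(\Q)=\{(1:-1:0),\,(-1:0:1),\,(0:1:-1)\}.
\end{equation}
They identify $C_3$ in Cremona's tables. For $C_5$ they pass to a quotient of genus $2$, bound the rank of its Jacobian by a $2$-descent in Magma, and then run Magma's combination of Chabauty's method with the Mordell--Weil sieve. The cubic case also appears, in terms of trinomials, in Bremner and Ulas \cite[Theorem 3.1]{BU}, where it again rests on the rank of an elliptic curve. We know of no other proof for $C_5$.

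Our purpose is a simpler proof of \eqref{eq:main}, free of computers and databases. For $C_3$ it uses only unique factorization in $\Z[\omega]$, where $\omega=e^{2\pi i/3}$. For $C_5$ we keep the genus $2$ quotient of \cite{KKSSW} and the plan of a rank bound followed by Chabauty's argument, but each algorithm is replaced by a short direct argument.

The main observation is that the splitting field of the genus $2$ curve is generated by the roots of $h_5(1,1,T)=(T^7-7T+6)/(T-1)^2$, and the arithmetic of such a root is transparent. One congruence modulo $2$ then bounds the rank by $1$, with no need for a Selmer group or fundamental units. Next, the $3$-adic logarithm of a further rational point would have one of two directions modulo $3$, while an explicit divisor has a third direction. So neither a generator of the Mordell--Weil group nor a sieve is needed. The only search that remains is for the roots of the above trinomial modulo the primes below $52$.

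Section~\ref{sec:prelim} collects the standard facts that we use. The two curves are treated in Sections~\ref{sec:cubic} and~\ref{sec:quintic}, and Section~\ref{sec:graphs} returns to graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric polynomials}

Write $e_1,e_2,e_3$ for the elementary symmetric polynomials in $x,y,z$. The recursion $h_d=e_1h_{d-1}-e_2h_{d-2}+e_3h_{d-3}$ gives
\begin{align}
h_3&=e_1^3-2e_1e_2+e_3,\label{eq:h3}\\
h_5&=e_1(e_1^2-e_2)(e_1^2-3e_2)+(3e_1^2-2e_2)e_3.\label{eq:h5}
\end{align}
At a rational projective point with $e_1=0$ we have $-2e_2=x^2+y^2+z^2\neq0$, so each of $h_3$ and $h_5$ vanishes exactly when $xyz=0$. This gives the three points in \eqref{eq:main}. It remains to exclude rational points with $e_1\ne0$.

\subsection{Ideal classes in quintic fields}

By a theorem of Korkine and Zolotareff \cite{KZ}, a positive definite quadratic form in five variables of determinant $D$ takes a value at most $(8D)^{1/5}$ at some non-zero integer vector. Apply this to the form $\sum_\sigma|\sigma(\xi)|^2$ on an ideal $\fa$ of a quintic field of discriminant $\Delta$, where $D=|\Delta|N(\fa)^2$. The inequality of arithmetic and geometric means yields $0\ne\xi\in\fa$ with $N(\xi)^2\le 8|\Delta|N(\fa)^2/5^5$. Hence every ideal class contains an integral ideal of norm at most
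\begin{equation}\label{eq:bound}
\sqrt{8|\Delta|/5^5}.
\end{equation}

\subsection{Jacobians of curves of genus 2}\label{sec:jac}

Let $F\in\Z[w]$ be an irreducible quintic with square leading coefficient, let $\alpha$ be a root of $F$, and put $K=\Q(\alpha)$. Let $J$ be the Jacobian of the curve $H\colon Y^2=F(w)$, and let $\infty$ be the point at infinity of $H$. The group $J(\Q)$ is finitely generated by the Mordell--Weil theorem. We use two general maps.

\emph{The descent map} \cite{Schaefer}. Each non-zero element of $J(\Q)$ is the class of a rational divisor $\sum_{i=1}^r\bigl((w_i,Y_i)-\infty\bigr)$ with $r\le2$ such that $a=\prod_i(w-w_i)$ divides $F-b^2$ for some $b\in\Q[w]$ of degree at most $1$. Sending this class to $\prod_i(w_i-\alpha)$ defines an injective homomorphism
\[
\delta\colon J(\Q)/2J(\Q)\longrightarrow K^*/K^{*2},
\]
whose values have square norm.

\emph{The logarithm} \cite[Sections 4, 5 and Appendix]{MP}. For a prime $p$, of good or bad reduction, there is a homomorphism $\lambda\colon J(\Q_p)\to\Q_p^2$ with the following property. If $P,P'\in H(\Q_p)$ reduce to the same smooth point modulo $p$, then
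\[
\lambda(P-P')=\int_{P'}^P(1,w)\,\frac{dw}{2Y},
\]
where the integrand is expanded in a parameter of the residue disk and integrated term by term. Being a homomorphism, $\lambda$ vanishes on torsion points.

\section{The sum of all monomials of degree three}\label{sec:cubic}

The equation below belongs to the family studied in \cite{BG}. Descent in $\Z[\omega]$ on cubics of this shape is a classical technique, see for instance \cite{Dofs}.

\begin{lemma}\label{lem:descent}
The equation $(U+V+W)^3=25\,UVW$ has no solution in non-zero integers.
\end{lemma}

\begin{proof}
Take a solution with $|U+V+W|$ minimal. A prime dividing two of $U,V,W$ would divide all three, so they are pairwise coprime. Write $U+V+W=5e$, so that $UVW=5e^3$. After reordering, $U=5a^3$, $V=b^3$, $W=c^3$ and $e=abc$, which gives
\begin{equation}\label{eq:abc}
5a^3+b^3+c^3=5abc.
\end{equation}
Cubing is injective modulo $5$, so $5\mid b+c$. Moreover $b+c\ne0$, since otherwise $a(a^2+b^2)=0$. Hence $|bc|\ge4$.

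Put $r=5a+3b+3c$ and $\beta=5a+3b\omega+3c\omega^2$. By \eqref{eq:abc},
\begin{equation}\label{eq:rbeta}
r+\beta+\bar\beta=15a,\qquad r\beta\bar\beta=-10a^3.
\end{equation}
We claim that $\beta$ is a cube in $\Z[\omega]$. Let $\pi\nmid3$ be a prime factor of $\beta$. If $\pi$ also divided $r$ or $\bar\beta$, then \eqref{eq:rbeta} would give first $\pi\mid a$ and then $\pi\mid r,\bar\beta$. Thus $\pi$ would divide $r+\omega^2\beta+\omega\bar\beta=9b$, contrary to $\gcd(a,b)=1$. So $\pi\nmid r\bar\beta$. In particular $\pi$ is neither of the inert primes $2$ and $5$, and its exponent in $\beta$ is a multiple of $3$.

If $3\nmid a$, then $\beta\equiv\pm1\pmod 3$. If $3\mid a$, we rewrite \eqref{eq:abc} as $5a^3+(b+c)^3=bcr$ and find $3\mid b+c$, then $27\mid r$, and then $9\mid a$. Now
\[
2\beta=15a-r+3(b-c)\sqrt{-3}
\]
shows that $\beta/(\sqrt{-3})^3\equiv\pm1\pmod3$. Cubes prime to $3$ are congruent to $\pm1$ modulo $3$, and the only units with this property are $\pm1$. In both cases, therefore, $\beta=\gamma^3$ with $\gamma\in\Z[\omega]$.

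Let $d=-a/(\gamma\bar\gamma)\ne0$. By \eqref{eq:rbeta} we have $r=10d^3$, so $d\in\Z$, and
\[
\gamma^3+\bar\gamma^3+15d\gamma\bar\gamma=-10d^3.
\]
The three integers $5d-\omega^j\gamma-\omega^{-j}\bar\gamma$, for $j=0,1,2$, have sum $15d$ and product
\[
125d^3-\gamma^3-\bar\gamma^3-15d\gamma\bar\gamma=135d^3.
\]
They form a new solution, and $|15d|\le15|a|<|5abc|$ contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:C3}
Every rational point of $C_3$ satisfies $e_1=0$.
\end{lemma}

\begin{proof}
Choose integer coordinates and put $(U,V,W)=(2e_1-x,\,2e_1-y,\,2e_1-z)$. Then $U+V+W=5e_1$, and \eqref{eq:h3} gives $UVW=5e_1^3-h_3=5e_1^3$. Now apply Lemma~\ref{lem:descent}.
\end{proof}

\section{The sum of all monomials of degree five}\label{sec:quintic}

\subsection{A curve of genus 2}

Consider a zero of $h_5$ with $e_1=1$ over a field of characteristic different from $2$ and $7$, and put $w=1-e_2$. Equation~\eqref{eq:h5} becomes
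\begin{equation}\label{eq:e3}
(2w+1)e_3=w(2-3w).
\end{equation}
Here $2w+1\neq0$, because the right side equals $-7/4$ at $w=-1/2$. So $w$ determines $e_2$ and $e_3$. Substituting them into the discriminant $e_2^2-4e_2^3-4e_3+18e_2e_3-27e_3^2$, we see that $Y=(2w+1)(x-y)(y-z)(z-x)$ satisfies
\[
H\colon\quad Y^2=F(w):=16w^5-163w^4+222w^3-113w^2+26w-3.
\]
This is a quintic model of the curve $H_5$ of \cite{KKSSW}.

\begin{lemma}\label{lem:disks}
For a rational point of $C_5$ with $e_1\ne0$, either $w\notin\Z_3$ or $w\equiv1\pmod3$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:F3}
F\equiv w(w-1)(w+1)^3\pmod 3.
\end{equation}
If $w\equiv-1\pmod3$, then $F(w)\equiv F(-1)=-543\equiv6\pmod9$, which is not a square.

To exclude $w\equiv0$, scale $x,y,z$ to coprime integers. Then $2w+1=M/e_1^2$, where
\[
M=3e_1^2-2e_2=2e_1^2+x^2+y^2+z^2>0.
\]
Since $h_5(1,0,0)=1$ and $h_5(1,1,1)=21$ are odd, exactly two coordinates are odd, and so $M\equiv2\pmod4$. Let $p\ge5$ be a prime factor of $M$. By \eqref{eq:h5}, $p\mid7e_1^5$. So either $p=7$, or $p$ divides $e_1$ and $e_2$. In the latter case $p$ divides $x^2+xy+y^2$ but not both $x$ and $y$. Either way, $p\equiv1\pmod3$. Thus the part of $M$ prime to $3$ is congruent to $2$ modulo $3$, and that of $e_1^2$ is congruent to $1$. Hence $2w+1\not\equiv1\pmod3$.
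\end{proof}

\subsection{A quintic field}

Let $\rho$ be a root of
\[
f(T)=h_5(1,1,T)=T^5+2T^4+3T^3+4T^2+5T+6=\frac{T^7-7T+6}{(T-1)^2},
\]
and let $K=\Q(\rho)$. The polynomial $f(T+1)$ is Eisenstein at $7$, so $K$ has degree $5$. The trinomial has at most three real roots, counted with multiplicity, so $K$ has exactly one real embedding and unit rank $2$. Differentiating the trinomial gives $f'(\rho)=42/(\rho(\rho-1))$. Hence $f$ has discriminant $42^5/(6\cdot21)=2^43^37^4$.

With $\varphi(T)=T^2+T+1$ we have
\begin{equation}\label{eq:f2}
f=T\varphi^2+2(T^2+2T+3),
\end{equation}
as well as $f\equiv T(T-1)(T+1)^3\pmod3$ and $f(-1)=3$. Dedekind's criterion at $2$, $3$ and $7$ now shows that $\Z[\rho]$ is the ring of integers of $K$, and
\[
(2)=\fp_2\fq^2,\qquad(3)=\fr_0\fr_1\fr_{-1}^3,\qquad(7)=\fp_7^5.
\]
Here $\fp_2=(2,\rho)$, $\fq=(2,\varphi(\rho))$ and $\fr_j=(3,\rho-j)$. All these primes except $\fq$ have residue degree $1$.

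\begin{lemma}\label{lem:class}
The field $K$ has class number $1$, and
\[
\varepsilon=\frac{(\rho+2)(2\rho+3)^3(\rho+1)^3}{3\rho^2}
\]
is a unit.
\end{lemma}

\begin{proof}
The bound \eqref{eq:bound} is less than $52$. Modulo $5$ we have $f\equiv(T-2)(T^4-T^3+T^2+T+2)$. The quartic has no root and a non-square discriminant, so it is irreducible. For $11\le p\le47$ only primes of degree $1$ matter. Modulo such a $p$, the roots of $f$ are the residues $\pm t$ with $2\le t<p/2$ and $t^7-7t\equiv\mp6$. Substitution gives just two roots, namely $-6$ modulo $17$ and $9$ modulo $29$.

So the class group is generated by the primes above $2$, $3$, $7$ and three further primes $\fp_5,\fp_{17},\fp_{29}$. The norm of $m\rho+n$ is $\pm m^5f(-n/m)$, and that of $\varphi(\rho)$ is $|f(\omega)|^2$. This gives the following factorizations.
\[
\begin{array}{c|ccccccccc}
\xi&\rho+1&2\rho+3&\rho&\rho+2&\varphi(\rho)&\rho-2&\rho-1&\rho+6&3\rho+2\\ \hline
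|N(\xi)|&3&3&6&12&12&120&21&5712&928\\
(\xi)&\fr_{-1}&\fr_0&\fr_0\fp_2&\fp_2^2\fr_1&\fr_1\fq&\fp_2^3\fr_{-1}\fp_5&\fr_1\fp_7&\fp_2^4\fr_0\fp_7\fp_{17}&\fp_2^5\fp_{29}
\end{array}
\]
Each column introduces one new prime, with exponent $1$, so all nine primes are principal. The first four columns show that $(\varepsilon)=(1)$.
\end{proof}

The zero $(1,1,\rho)/(\rho+2)$ of $h_5$ has $e_1=1$ and $Y=0$. Its $w$-coordinate
\[
\alpha=\frac{\rho^2+2\rho+3}{(\rho+2)^2}
\]
is therefore a root of $F$. By \eqref{eq:e3}, $\alpha$ determines the triple up to order, and hence determines $\rho$. So the five roots of $f$ give five different roots of $F$. Thus $F$ is irreducible and $K=\Q(\alpha)$. The same argument works modulo every prime $p\nmid42$, because there $f$ is separable and $f(-2)=-12\ne0$. So $F$ is separable modulo these primes.

\subsection{The rank of the Jacobian}

\begin{lemma}\label{lem:rank}
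The Jacobian $J$ of $H$ satisfies $\operatorname{rank}J(\Q)\le1$.
\end{lemma}

\begin{proof}
Let $\eta=\prod_i(w_i-\alpha)$ be a value of $\delta$, with polynomials $a$ and $b$ as in Section~\ref{sec:jac}. We show that $\eta$ is a unit times a square, and that $\pm\varepsilon$ cannot be this unit.

\emph{Odd primes.} Write $F=(w-\alpha)G$, and let $\fp$ be an odd prime of $K$ at which $G(\alpha)=F'(\alpha)$ is a unit. Let $v$ be the normalized valuation of $K_\fp(w_i,Y_i)$. If $v(w_i-\alpha)>0$, then $v(G(w_i))=0$. If $v(w_i-\alpha)<0$, then $v(G(w_i))=4v(w_i)$. Since $(w_i-\alpha)G(w_i)=Y_i^2$, the number $v(w_i-\alpha)$ is always even. Taking norms to $K_\fp$, we find that $v_\fp(\eta)$ is even. This covers all primes not dividing $42$. It also covers $\fr_0$ and $\fr_1$, since by \eqref{eq:F3} the triple root of $F$ modulo $3$ belongs to $\fr_{-1}$.

\emph{The prime $\fq$.} Let $R$ be the valuation ring of $K_\fq$. Let $S\subset K_\fq^*$ be the group generated by $\rho$, the squares and $1+2R$. All its elements have even valuation. By \eqref{eq:f2},
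\[
2=-\frac{\rho\,\varphi(\rho)^2}{\rho^2+2\rho+3},\qquad\text{where }\rho^2+2\rho+3\equiv(\rho+1)^2\pmod{2R},
\]
so $\Q_2^*\subset S$. The squares in $R/2R=\F_2[T]/(\varphi^2)$ are $0,1,T^2,T^2+1$. Neither $T+1$ nor $T(T+1)$ is among them, so $\rho+1\notin S$. As $\varepsilon\equiv(\rho+1)^3/\rho\pmod{2R}$, we get $\pm\varepsilon\notin S$.

On the other hand, we claim that $\eta\in S$. We have $\alpha\equiv(1+\rho^{-1})^2\pmod{2R}$, and $\alpha$ reduces modulo $\fq$ to a root $\zeta\in\F_4$ of $\varphi$. So for $c\in\Z_2[w]$, the element $c(\alpha)$ is a square modulo $2R$. Consequently
\begin{equation}\label{eq:inS}
c(\alpha)\in S\quad\text{whenever }c(\zeta)\ne0.
\end{equation}
Scale $a$ to a primitive integer polynomial, so that $\eta\in\Q^*a(\alpha)$. The claim follows from \eqref{eq:inS} unless $a\equiv\varphi\pmod2$.

In that case we pass to a complementary factor of $a$. Write $F=\varphi^2+4g$, where $g\equiv w^4+w^3+w^2+1\pmod2$. In the unramified valuation ring $\Z_2[w]/(a)$ we have $b^2=F\equiv0\pmod2$, so $b\in2\Z_2[w]$. Thus $a+b=\varphi+2m$ with $m\in\Z_2[w]$, and
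\[
\tfrac14\bigl(F-(a+b)^2\bigr)=g-\varphi m-m^2=ac\qquad\text{for some }c\in\Z_2[w].
\]
Evaluating the last equality at $\zeta$ gives $m(\zeta)^2=g(\zeta)=1$. Evaluating its derivative gives $c(\zeta)=g'(\zeta)+m(\zeta)=\zeta^2+1\neq0$. So $c(\alpha)\in S$, and $4a(\alpha)c(\alpha)=-(a(\alpha)+b(\alpha))^2$ proves the claim.

\emph{Conclusion.} Only $\fp_2$, $\fr_{-1}$ and $\fp_7$ remain. They have degree $1$ and lie over different rational primes. Since $N(\eta)$ is a square, $\eta$ has even valuation at these primes too. By Lemma~\ref{lem:class}, $\eta$ is a square times a unit of norm $1$. By Dirichlet's theorem, the units of norm $1$ form four classes modulo squares. One of these contains $\varepsilon$ or $-\varepsilon$ and is therefore not a value of $\delta$. Hence $J(\Q)/2J(\Q)$ has order at most $2$.
\end{proof}

\subsection{Directions modulo 3}

The last step is Chabauty's argument, truncated after the leading term. Comparing the directions of logarithms modulo a prime is an idea that also appears in \cite{PS}.

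\begin{lemma}\label{lem:C5}
Every rational point of $C_5$ satisfies $e_1=0$.
\end{lemma}

\begin{proof}
We compute $\lambda$ for $p=3$ on the two residue disks allowed by Lemma~\ref{lem:disks}. Both are centred at Weierstrass points, whose difference is $2$-torsion and so is killed by $\lambda$.

On the disk $w\equiv1\pmod3$, the parameter is $t=Y\in3\Z_3$. Here $w\in\Z_3[[t^2]]$ and $dw/(2Y)=dt/F'(w)$, with $F'(1)=-106\equiv-1\pmod3$. On the disk at infinity, the parameter is $t=w^2/Y\in3\Z_3$. Here $1/w=16t^2+\cdots\in\Z_3[[t^2]]$, and therefore $w\,dw/(2Y)=t\,dw/(2w)$ lies in $(-1+t^2\Z_3[[t^2]])\,dt$. Since $t^{2j}/(2j+1)\in3\Z_3$ for $j\ge1$, integration gives
\begin{equation}\label{eq:log}
\lambda(P-\infty)\equiv
\begin{cases}
-t\,(1,1)&\text{if }w\equiv1\pmod3,\\
-t\,(0,1)&\text{if }w\notin\Z_3
\end{cases}
\qquad\pmod{3t}.
\end{equation}

Now let $\ell(w)=24w^3-31w^2+21w-5$. We have
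\[
\ell^2-F=4(36w^2-31w+7)(4w^2-3w+1)(w^2-w+1).
\]
The roots $w_1,w_2$ of the first quadratic factor give conjugate points $P_i=(w_i,\ell(w_i))$ on $H$, and hence an element $B=P_1+P_2-2\infty$ of $J(\Q)$. By Hensel's lemma both roots lie in $\Q_3$, say with $w_1\equiv4\pmod9$ and $v_3(w_2)=-2$. For $P_1$ we have $t\equiv\ell(4)=1119\equiv3\pmod9$. For $P_2$ we have $v_3(\ell(w_2))=-5$. So both parameters have valuation exactly $1$, and \eqref{eq:log} yields
\[
\tfrac13\lambda(B)\equiv\pm(1,1)\pm(0,1)\pmod3.
\]
Whatever the signs, this vector is a multiple of neither $(1,1)$ nor $(0,1)$ in $\F_3^2$.

A rational point of $C_5$ with $e_1\ne0$ would give an affine point $P\in H(\Q)$ in one of the two disks. Its parameter $t$ is non-zero, since $F$ has no rational root. By \eqref{eq:log}, the vectors $\lambda(P-\infty)/t$ and $\lambda(B)/3$ are linearly independent modulo $3$, and hence over $\Q_3$. So $P-\infty$ and $B$ are independent in $J(\Q)$, which contradicts Lemma~\ref{lem:rank}.
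\end{proof}

\section{Strongly walk regular graphs with $s=5$ and $s=7$}\label{sec:graphs}

Lemmas~\ref{lem:C3} and~\ref{lem:C5}, with the case $e_1=0$ from Section~\ref{sec:prelim}, establish the result of \cite{KKSSW}.

\begin{theorem}\label{thm:main}
For $d\in\{3,5\}$, the rational points of $C_d$ are $(1:-1:0)$, $(-1:0:1)$ and $(0:1:-1)$. In particular, for $s\in\{5,7\}$, rational numbers $\theta_1>\theta_2>\theta_3$ satisfy \eqref{eq:vdo} exactly when $\theta_2=0$ and $\theta_3=-\theta_1$.
\end{theorem}

Lemma~\ref{lem:vdo} translates this into a statement on graphs.

\begin{corollary}\label{cor:graphs}
A connected regular graph whose distinct eigenvalues are integers $k>\theta_1>\theta_2>\theta_3$ is a $5$-SWRG, or a $7$-SWRG, if and only if $\theta_2=0$ and $\theta_3=-\theta_1$.
\end{corollary}

\begin{remark}
In \cite{KKSSW} this consequence is worded without the hypotheses of connectedness and integrality. The deduction there uses both, as does ours, and both hold for the coset graphs considered in that paper. Connectedness is part of Lemma~\ref{lem:vdo}. Integrality is needed to apply Theorem~\ref{thm:main}: for $s=5$, Equation~\eqref{eq:vdo} also has the solution $5,\ \frac12(-3\pm\sqrt{281})$, see \cite[Section 4]{vDO}. Whether such irrational solutions occur as eigenvalues of a graph is decided neither in \cite{KKSSW} nor here.
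\end{remark}

\end{document}
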